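\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{propo}{Proposition}[section]
\newtheorem{lemme}[propo]{Lemma}
\newtheorem{defi}[propo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Ncc}{N_{cc}}

\title{A Short Construction of the Infinite Volume\\ Continuum Random Cluster Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The continuum random cluster model reweights a Poisson Boolean model in $\R^d$, with intensity $z$ and radius law $Q$, by a factor $q$ per connected component. Dereudre and Houdebert proved that a stationary infinite volume model exists if the radii are bounded, or if $q\ge1$ and $\int R^dQ(dR)<\infty$. When this integral diverges, they constructed a non-Poisson model for small $z$ and integer $q\ge2$. We deduce both theorems from one elementary limit argument, which also extends the second theorem to every real $q>1$. The argument works with a form of the equilibrium equations that contains no partition function. It needs no specific entropy, stochastic domination, ergodic decomposition or Widom--Rowlinson representation.
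\end{abstract}

\section{Introduction}

Consider a Poisson process of balls in a bounded region of $\R^d$, with intensity $z$ and independent radii of law $Q$. Weighting each configuration by $q^{\Ncc}$, where $\Ncc$ counts its connected components, gives the finite volume continuum random cluster model (CRCM). In the whole space the model is specified by the DLR equations. Their solvability is not obvious, because the effect of one ball on $\Ncc$ depends on connections arbitrarily far away.

For the lattice model this obstacle was overcome by Grimmett \cite{Gr} and by Pfister and Vande Velde \cite{PV}, using the uniqueness of the infinite component. The continuum model served in \cite{CCK,GH} to prove phase transitions for Widom--Rowlinson and Potts gases. Its general infinite volume theory is due to Dereudre and Houdebert \cite{DH}, who proved the two theorems recalled in Section~\ref{sec.results}. Later work treats percolation \cite{Ho}, uniqueness at small intensity \cite{HH}, and Widom--Rowlinson models with random radii \cite{DH2}. To our knowledge, the proofs of \cite{DH} have remained the only ones covering the full range of parameters of these theorems.

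The existence proof in \cite{DH} has three steps: extract a limit of finite volume measures, show that it has at most one infinite component, and verify the DLR equations. These steps use the compactness of the level sets of the specific entropy \cite{GZ}, an ergodic decomposition followed by a Burton--Keane argument (which is sketched), and a stochastic comparison theorem \cite{GK}. Non-integrable radii require a second construction, involving a Widom--Rowlinson model, shielding events and an infinite volume Fortuin--Kasteleyn representation. This forces $q$ to be an integer, a restriction which the authors expected to be technical.

We keep the three steps but change the equation that is passed to the limit. We use Ruelle's form of the equilibrium equations \cite{Ru}, on windows in which both centres and radii are bounded, and we call a function local if it depends on the balls \emph{meeting} a bounded set. The density in the equation is then controlled by a trivial count of balls. This single bound gives compactness, gives the local modification property, and dominates the final limit, for $q<1$ and $q\ge1$ at once. No second construction is needed for non-integrable radii: we condition the finite volume measures on the origin not lying in a very large ball, and apply the same argument.

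Apart from basic measure theory, we use only the Dunford--Pettis theorem, Kolmogorov's extension theorem and the Mecke formula. In particular the Burton--Keane argument \cite{BK} is given in full, and no result of \cite{DH} is used in the proofs. Dunford--Pettis compactness is an established way to construct Gibbs processes; see Betsch \cite{Be} and the references there.

Section~\ref{sec.not} sets up the model and Section~\ref{sec.results} states the theorems. They are proved in Sections~\ref{sec.one} and~\ref{sec.two}.

\section{Notations}\label{sec.not}

\subsection{State space and reference measure}

Let $d\ge2$. A point $(x,R)$ of $S=\R^d\times[0,\infty)$ is identified with the closed ball of centre $x$ and radius $R$. We write $B_r$ for the closed ball of radius $r$ about the origin, so $B_0=\{0\}$, and $|\Lambda|$ for the volume of $\Lambda\subset\R^d$. All sets are Borel. A \emph{window} is a bounded subset of $S$.

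The configuration space $\Omega$ consists of the counting measures on $S$ with finitely many centres in each bounded set, and carries the usual $\sigma$-algebra. We write $\#\omega$ for the number of balls of $\omega$ and $\omega_W$ for its restriction to $W\subset S$. In such expressions a set $\Lambda\subset\R^d$ stands for $\Lambda\times[0,\infty)$. Translation by $v$ is denoted by $\tau_v$, and \emph{stationary} means invariant under all $\tau_v$, $v\in\R^d$.

Let $\omega^r$ be the configuration of the balls of $\omega$ that meet $B_r$, and let $\rho_r(\omega)$ be the supremum of their radii, with $\sup\emptyset=0$. Put
\[
\Omega_0=\{\omega:\ \omega^r\text{ is finite for all }r\}
=\{\omega:\ \rho_r(\omega)<\infty\text{ for all }r\}.
\]
A measurable function or event is \emph{local} if it depends only on $\omega^r$ for some $r$. The local events form a translation invariant algebra which generates the $\sigma$-algebra.

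Fix $z>0$, $q>0$ and a probability measure $Q$ on $[0,\infty)$, and set $\kappa=\max(q,1/q)$. Let $\pi$ be the Poisson law with intensity $m(dx,dR)=z\,dx\,Q(dR)$, and let $\pi_W$ be the law of $\omega_W$ under $\pi$. When $m(W)<\infty$ we put $\sigma_W=e^{m(W)}\pi_W$. The Mecke formula \cite[Theorem~4.1]{LP} states that, for measurable $F\ge0$,
\[
\int\sum_{X\in\omega}F(X,\omega-\delta_X)\,\pi_W(d\omega)
=\int_W\int F(X,\omega)\,\pi_W(d\omega)\,m(dX).
\]

\subsection{Interaction}

Two balls are \emph{neighbours} if they intersect. The \emph{components} of a configuration are those of the resulting graph, and $\Ncc$ is their number. For bounded $\Lambda\subset\R^d$, the interaction of \cite{DH} is
\[
\Ncc^\Lambda(\omega)=\lim_{\Delta\uparrow\R^d}
\big(\Ncc(\omega_\Delta)-\Ncc(\omega_{\Delta\setminus\Lambda})\big).
\]
We need it only on $\Omega_0$, where it has a closed form. For finite $\eta$ and $\xi\in\Omega_0$ set
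\begin{align*}
N(\eta\,|\,\xi)={}&\#\{\text{components of $\eta+\xi$ containing a ball of $\eta$}\}\\
&-\#\{\text{components of $\xi$ meeting a ball of $\eta$}\}.
\end{align*}

\begin{lemme}\label{lem.N}
If the balls of $\eta$ lie in $B_r$, then
\begin{equation}\label{eq.bound}
|N(\eta\,|\,\xi)|\le\#(\eta+\xi)^r,
\end{equation}
and $N(\eta\,|\,\xi)$ depends on $\xi$ only through $\xi^r$ and the partition of $\xi^r$ induced by the components of $\xi$. Moreover $N(\eta\,|\,\xi)=\Ncc(\eta+\xi)-\Ncc(\xi)$ for finite $\xi$, and $\Ncc^\Lambda(\omega)=N(\omega_\Lambda\,|\,\omega_{\Lambda^c})$ for $\omega\in\Omega_0$.
\end{lemme}

\begin{proof}
Only balls of $\xi^r$ can meet $\eta$. So the two counts are determined by $\eta$ and the stated data, and are at most $\#\eta$ and $\#\xi^r$ respectively. The identity for finite $\xi$ holds because the components not meeting $\eta$ cancel. Finally, the connections among the finitely many balls of $\xi^r$ are realised by finitely many paths. Hence $N(\eta\,|\,\xi_\Delta)=N(\eta\,|\,\xi)$ for large $\Delta$, which gives the last claim.
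\end{proof}

Accordingly we write $\Ncc^W(\omega)=N(\omega_W\,|\,\omega_{W^c})$ for windows $W$ as well.

\subsection{Continuum Random Cluster Model}

Throughout, either $q\ge1$ or $Q$ has bounded support.

\begin{defi}
A probability measure $P$ on $\Omega$ is a CRCM$(z,Q,q)$ if it satisfies the DLR equations: for every bounded $\Lambda\subset\R^d$, the conditional law of $\omega_\Lambda$ given $\omega_{\Lambda^c}=\xi$ is almost surely
\[
Z_\Lambda(\xi)^{-1}\,q^{\Ncc^\Lambda(\eta+\xi)}\,\pi_\Lambda(d\eta),
\]
where $Z_\Lambda(\xi)$ is the normalising constant.
\end{defi}

Let $\mu$ be a finite measure on $\Omega_0$, and let $W$ be a window or a bounded subset of $\R^d$. Define a finite measure $\mu^W$ on $\Omega_0$ by
\begin{equation}\label{eq.muW}
\int f\,d\mu^W=\int\1_{\{\xi(W)=0\}}\int f(\eta+\xi)\,\sigma_W(d\eta)\,\mu(d\xi).
\end{equation}
Ruelle's equation on $W$ is the following identity between measures, which is linear in $\mu$:
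\begin{equation}\label{eq.R}
\mu=q^{\Ncc^W}\mu^W.\tag{$\mathrm R_W$}
\end{equation}
Its relation to the DLR equations is classical \cite{Ru,NZ}. We include the implication that we need.

\begin{lemme}\label{lem.R}
A probability measure $P$ on $\Omega_0$ which satisfies \eqref{eq.R} for every window $W$ is a CRCM$(z,Q,q)$.
\end{lemme}

\begin{proof}
Fix a bounded $\Lambda$ and let $W=\Lambda\times[0,t]$. On the event that all balls centred in $\Lambda$ have radius at most $t$, we have $\Ncc^W=\Ncc^\Lambda$, and the measures $P^W$ and $P^\Lambda$ coincide. Letting $t\to\infty$ gives $P=q^{\Ncc^\Lambda}P^\Lambda$. Thus $(\omega_\Lambda,\omega_{\Lambda^c})$ has density $q^{\Ncc^\Lambda(\eta+\xi)}$ with respect to the product of $\pi_\Lambda(d\eta)$ and a finite measure in $\xi$. The conditional law follows by Fubini's theorem.
\end{proof}

\section{Results}\label{sec.results}

The first statement is Theorem~1 of \cite{DH}.

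\begin{theo}\label{th.one}
A stationary CRCM$(z,Q,q)$ exists for every $z>0$ in each of the following cases:
\begin{itemize}
\item $Q$ has bounded support and $q>0$;
\item $\int R^dQ(dR)<\infty$ and $q\ge1$.
\end{itemize}
\end{theo}

When $\int R^dQ(dR)=\infty$ the Poisson balls cover the space, and $\pi$ is itself a CRCM, as observed in \cite{DH}. The next statement is therefore a non-uniqueness result. For integer $q$ it is Theorem~2 of \cite{DH}.

\begin{theo}\label{th.two}
Suppose that $\int R^dQ(dR)=\infty$ and let $q>1$ be real. There is $z_0>0$ such that for $0<z<z_0$ some stationary CRCM$(z,Q,q)$ is singular with respect to $\pi$. For any $b>0$ such that $\theta=Q([0,b])$ exceeds $1/q$, one may take
\[
z_0=\frac{2(q\theta-1)}{q^2\,|B_{2b}|\ln q}.
\]
\end{theo}

\section{Proof of Theorem \ref{th.one}}\label{sec.one}

We first check four properties of the finite volume measures. The rest of the section uses only these properties, and so will apply to Theorem~\ref{th.two} unchanged.

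\subsection{Existence of a limit point}

\begin{defi}
A sequence $(\mu_n)$ of probability measures on $\Omega_0$ is \emph{admissible} if
\begin{itemize}
\item[\rm(H1)] for each window $W$, $\mu_n$ satisfies \eqref{eq.R} for all large $n$;
\item[\rm(H2)] for each $v\in\R^d$, $\sup_A|\mu_n(\tau_v^{-1}A)-\mu_n(A)|\to0$;
\item[\rm(H3)] for each bounded $\Lambda\subset\R^d$, $\sup_n\int\omega(\Lambda)\,d\mu_n<\infty$;
\item[\rm(H4)] for each $r>0$, $\lim_{t\to\infty}\limsup_n\mu_n(\rho_r>t)=0$.
\end{itemize}
\end{defi}

Let $\Lambda_n=[-n,n]^d$ and $V_n=[-n-\sqrt n,n+\sqrt n]^d$. We take the finite volume model on $V_n$ and shift it by a uniform vector of $\Lambda_n$:
\begin{equation}\label{eq.Pn}
P_n=\frac{q^{\Ncc}}{Z_n}\,\pi_{V_n},\qquad
Z_n=\int q^{\Ncc}d\pi_{V_n},\qquad
\bar P_n=\frac1{|\Lambda_n|}\int_{\Lambda_n}P_n\circ\tau_v^{-1}\,dv.
\end{equation}
Adding a ball raises $\Ncc$ by at most one. So for $q\ge1$ and $F\ge0$ the Mecke formula gives
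\begin{equation}\label{eq.mecke}
\int\sum_{X\in\omega}F(X,\omega-\delta_X)\,P_n(d\omega)
\le q\int_{V_n\times[0,\infty)}\int F(X,\omega)\,P_n(d\omega)\,m(dX).
\end{equation}

\begin{propo}\label{prop.adm}
The sequence $(\bar P_n)$ always satisfies {\rm(H1)--(H3)}. In both cases of Theorem~\ref{th.one} it is admissible.
\end{propo}

\begin{proof}
For a window $W\subset V_n\times[0,\infty)$, the measure $P_n$ satisfies \eqref{eq.R}, because $\omega_W$ and $\omega_{W^c}$ are independent under $\pi_{V_n}$ and $q^{\Ncc(\eta+\xi)}=q^{N(\eta|\xi)}q^{\Ncc(\xi)}$. All the boxes $V_n+v$, $v\in\Lambda_n$, contain $[-\sqrt n,\sqrt n]^d$, so (H1) follows by linearity.

The supremum in (H2) is at most $|\Lambda_n\triangle(\Lambda_n+v)|/|\Lambda_n|$, which tends to $0$.

Since $Z_n\ge e^{-z|V_n|}$ and $q^{\Ncc(\omega)}\le\kappa^{\#\omega}$, Jensen's inequality gives
\[
\int\#\omega\,dP_n\le\ln\int e^{\#\omega}dP_n
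\le\ln\int(e\kappa)^{\#\omega}d\sigma_{V_n}=e\kappa z|V_n|.
\]
A given centre is shifted into $\Lambda$ with probability at most $|\Lambda|/|\Lambda_n|$, and (H3) follows.

For bounded radii (H4) is trivial. For $q\ge1$, \eqref{eq.mecke} shows that the mean measure of $\bar P_n$ is at most $qm$. Hence $\bar P_n(\rho_r>t)\le qz\int_{(t,\infty)}|B_{r+R}|\,Q(dR)$, which tends to $0$ as $t\to\infty$ if $\int R^dQ(dR)<\infty$.
\end{proof}

For the rest of the section, $(\mu_n)$ is any admissible sequence.

\begin{propo}\label{prop.lim}
There are a stationary probability measure $P$ on $\Omega_0$, of finite intensity, and a subsequence along which $\mu_n\to P$ and $\mu_n^W\to P^W$ on bounded local functions, for every window $W$. The measures $P$ and $P^W$ have the same null sets.
\end{propo}

\begin{proof}
Each $\mu_n$ lives on $\Omega_0$, so (H4) also holds with $\sup_n$ in place of $\limsup_n$. Fix a window $W$, choose $r$ such that all balls in $W$ lie in $B_r$, and let $K_M=\{\#\omega^r\le M\}$. If $\rho_r\le t$ then $\#\omega^r\le\omega(B_{r+t})$. Hence (H3) and (H4) give $\sup_n\mu_n(K_M^c)\to0$ as $M\to\infty$. By (H1) and \eqref{eq.bound}, for all large $n$ and every $M$,
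\begin{equation}\label{eq.sandwich}
\kappa^{-M}\mu_n^W\le\mu_n\le\kappa^M\mu_n^W\qquad\text{on }K_M.
\end{equation}
In particular $\mu_n(\omega_W\in A)\le\kappa^M\sigma_W(A)+\mu_n(K_M^c)$ for every $A$. So for large $n$ the laws of $\omega_W$ have uniformly integrable densities with respect to $\sigma_W$.

By the Dunford--Pettis theorem, such a sequence of densities has a subsequence converging weakly in $L^1(\sigma_W)$. We extract diagonally over the windows $W_k=B_k\times[0,k]$. The limit laws are consistent, so Kolmogorov's theorem gives a law $P$ on the counting measures that are finite on windows, with $\mu_n\to P$ on bounded functions of each $\omega_{W_k}$.

The event $\{\rho_r>t\}$ is the increasing union of the events $\{\rho_r(\omega_{W_k})>t\}$. Therefore $P(\rho_r>t)\le\sup_n\mu_n(\rho_r>t)$ for all $r,t$, and $P(\Omega_0)=1$. Outside $\{\rho_r>t\}$ we have $\omega^r=(\omega_{W_k})^r$ for $k\ge r+t$. So by (H4) the convergence extends to all bounded local functions. Now (H2) makes $P$ stationary, and (H3) with truncation shows that its intensity is finite.

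If $f$ is bounded and local, so is the function of $\xi$ integrated in \eqref{eq.muW}. Hence $\mu_n^W\to P^W$. The inequalities \eqref{eq.sandwich} thus hold for $P$ on local events, and on all events by the monotone class theorem. Since the $K_M$ exhaust $\Omega_0$, the last claim follows.
\end{proof}

\subsection{Uniqueness of the infinite connected component}

\begin{propo}\label{prop.uni}
$P$-almost every configuration has at most one infinite component.
\end{propo}

The proof adapts the gluing argument of Newman and Schulman \cite{NS} and the counting argument of Burton and Keane \cite{BK}; see also \cite{GKN} for long edges. In place of ergodicity it uses the standard fact that an invariant event is almost surely determined outside any bounded set \cite[Chapter~14]{Ge}.

\begin{proof}
If $Q=\delta_0$, all radii vanish almost surely because $P\ll P^W$, and there is nothing to prove. Otherwise fix $0<R_1<R_2$ with $Q([R_1,R_2])>0$. Given a half-open cube $\Lambda$, let $W=\Lambda\times[R_1,R_2]$, and let $\omega$ and $\eta$ be independent with laws $P$ and $\pi_W$. We record two facts.
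\begin{itemize}
\item[(a)] The law of $\omega+\eta$ is absolutely continuous with respect to $P$. Indeed $P$ is equivalent to $P^W$, and under $P^W$ adding $\eta$ only doubles the finite Poisson intensity in $W$, which does not change the null sets.
\item[(b)] With positive probability $\eta$ covers $\Lambda$. In that case $\eta$ is connected, since its components form finitely many disjoint closed sets, each meeting the connected set $\Lambda$.
\end{itemize}

\emph{Exactly two infinite components.} Suppose that this event $A$ has positive probability. Choose $\Lambda$ so large that, with positive probability, $A$ occurs and both components meet $\Lambda$. By (b), with positive probability $\omega\in A$ and $\omega+\eta\notin A$.

Now choose events $A_k$, each determined by a window, with $P(A\triangle A_k)\le2^{-k}$. As $A$ and $P$ are translation invariant, we may translate each $A_k$ so that its window misses $W$. Then $A'=\limsup_kA_k$ depends only on $\omega_{W^c}$, and $P(A\triangle A')=0$. By (a), almost surely
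\[
\1_A(\omega+\eta)=\1_{A'}(\omega+\eta)=\1_{A'}(\omega)=\1_A(\omega),
\]
a contradiction.

\emph{At least three infinite components.} Suppose that this has positive probability, and choose $\Lambda$ which meets three of them with positive probability. A \emph{fork} in $\Lambda$ is a connected subconfiguration $T$ of $\omega_\Lambda$ which meets at least three infinite components of $\omega-T$. By (b), $\eta$ is a fork of $\omega+\eta$ with positive probability. By (a), the probability $p$ under $P$ that there is a fork in $\Lambda$ is positive.

Let $C$ be a cube made of $\ell^d$ disjoint translates of $\Lambda$, and select a fork in each translate that has one. The selected forks have no ball in common. Call a ball of $\omega_C$ an \emph{exit} if it has a neighbour centred outside $C$, and let $Y$ be the number of exits. We claim that at most $2Y$ forks are selected.

At most $Y$ of them contain an exit. Let $T$ be one of the others, so that all its neighbours are in $\omega_C$. Starting from these neighbours, follow each of the three infinite components until it first leaves $\omega_C$. This gives three exits which are joined to $T$ in $\omega_C$ and are pairwise disconnected in $\omega-T$. In the graph of $\omega_C$, contract every such $T$ to a vertex, take a spanning tree of each component, and delete leaves other than exits for as long as possible. The paths from $T$ to its three exits survive, and they leave $T$ along different edges. So each $T$ has degree at least three in a finite forest whose leaves are all exits. A finite forest has at least as many leaves as vertices of degree three or more, and the claim follows.

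Let $\varepsilon(s)$ be the mean number of balls centred in $\Lambda$ which have a neighbour whose centre is more than $s$ away from their own. On $\Omega_0$ each ball has finitely many neighbours, so $\varepsilon(s)\to0$ as $s\to\infty$ by dominated convergence. An exit either has such a neighbour or is centred within distance $s$ of $\partial C$. By stationarity, for fixed $s$,
\[
p\,\ell^d\le2\int Y\,dP\le2\varepsilon(s)\,\ell^d+O(\ell^{d-1}).
\]
Letting $\ell\to\infty$ and then $s\to\infty$ gives $p=0$, a contradiction.
\end{proof}

\subsection{DLR equations}

\begin{propo}\label{prop.dlr}
The limit $P$ obtained from an admissible sequence is a stationary CRCM$(z,Q,q)$ with $P(\Omega_0)=1$.
\end{propo}

\begin{proof}
By Lemma~\ref{lem.R} it suffices to prove \eqref{eq.R} for each window $W$. Take $r$ and $K_M$ as in \eqref{eq.sandwich}, and write $\xi=\omega_{W^c}$. For $s>r$, let $U_s$ be the local event that two distinct components of $\xi^s$ each meet both $B_r$ and $\R^d\setminus B_s$.

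A component of $\xi^s$ lying in $B_s$ is a whole component of $\xi$. So outside $U_s$ the configurations $\xi$ and $\xi^s$ induce the same partition of $\xi^r$, and Lemma~\ref{lem.N} gives
\begin{equation}\label{eq.loc}
\Ncc^W(\omega)=\Ncc^W(\omega^s)\qquad\text{for }\omega\in\Omega_0\setminus U_s.
\end{equation}
Under $P^W$ the distribution of $\xi$ is bounded by $e^{m(W)}P$, so $\xi$ has at most one infinite component almost everywhere. For such a $\xi$ and all large $s$, the finite components meeting $B_r$ lie in $B_s$, and the remaining balls of $\xi^r$ are connected to each other in $\xi^s$. Hence $P^W(U_s)\to0$.

Let $A\subset K_M$ be a local event, and put $h=\1_Aq^{\Ncc^W}$. By \eqref{eq.loc}, $h$ agrees outside $U_s$ with the local function $\1_A(\omega)q^{\Ncc^W(\omega^s)}$. By \eqref{eq.bound}, both functions take values in $[0,\kappa^M]$. Since $U_s$ is local too, Proposition~\ref{prop.lim} gives
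\[
\limsup_n\Big|\int h\,d\mu_n^W-\int h\,dP^W\Big|\le2\kappa^MP^W(U_s)
\xrightarrow[s\to\infty]{}0.
\]
Therefore, by (H1),
\[
P(A)=\lim_n\mu_n(A)=\lim_n\int h\,d\mu_n^W=\int_Aq^{\Ncc^W}dP^W.
\]
The two sides of \eqref{eq.R} thus agree on $K_M$, and we let $M\to\infty$.
\end{proof}

Theorem~\ref{th.one} follows from Propositions~\ref{prop.adm} and~\ref{prop.dlr}.

\section{Proof of Theorem \ref{th.two}}\label{sec.two}

Let $q$, $b$, $\theta$ and $z<z_0$ be as in the theorem. The sequence $(\bar P_n)$ of \eqref{eq.Pn} still satisfies (H1)--(H3), and we obtain (H4) by conditioning. Section~\ref{sec.origin} shows that with positive probability no large ball contains the origin. Section~\ref{sec.near} shows that in this case a large ball is unlikely to come near the origin. Section~\ref{sec.cond} concludes. The ideas of bounding the partition function from below and of conditioning on the desired phase are both present in \cite{DH}, where they are applied to coloured configurations.

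\subsection{Large balls containing the origin}\label{sec.origin}

\begin{lemme}\label{lem.pos}
For $t$ large enough, $\liminf_n\bar P_n(\rho_0\le t)>0$.
\end{lemme}

\begin{proof}
Let $J(\omega)$ be the number of unordered pairs of neighbours, so that $\Ncc(\omega)\ge\#\omega-J(\omega)$. Let $\pi'$ be the Poisson law with intensity $qm$ on $V_n\times[0,b]$. Then $\int J\,d\pi'\le\frac12(qz)^2|B_{2b}||V_n|$. Keeping only the configurations with all radii at most $b$, and applying Jensen's inequality, we get
\[
Z_n\ge e^{(q\theta-1)z|V_n|}\int q^{-J}d\pi'\ge e^{c|V_n|},
\qquad c=(q\theta-1)z-\tfrac12(qz)^2|B_{2b}|\ln q.
\]
Here $c>0$ because $z<z_0$. Jensen's inequality applied to $\int q^{-\Ncc}dP_n=1/Z_n$ now yields $\int\Ncc\,dP_n\ge c|V_n|/\ln q$.

Every component contains either a ball of radius greater than $t$, or a ball whose centre lies in no ball of radius greater than $t$. Counting both kinds of balls with \eqref{eq.mecke} gives
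\[
\int\Ncc\,dP_n\le qz\Big(|V_n|\,Q((t,\infty))+|\Lambda_n|\,\bar P_n(\rho_0\le t)+|V_n\setminus\Lambda_n|\Big).
\]
Since $|\Lambda_n|/|V_n|\to1$, the lower limit in the statement is at least $c/(qz\ln q)-Q((t,\infty))$.
\end{proof}

\subsection{Large balls near the origin}\label{sec.near}

A large ball passing close to the origin contains a long segment of a coordinate axis. This gives the following bound, which uses only (H2).

\begin{lemme}\label{lem.near}
For all $r,t>0$, $\ \limsup_n\bar P_n(\rho_0\le t<\rho_r)\le4d^2r/t$.
\end{lemme}

\begin{proof}
We may assume that $t\ge2dr$. On the event considered, some ball $(x,R)$ satisfies $t<R<|x|\le R+r$, and one of the $2d$ signed coordinate vectors $u$ satisfies $x\cdot u\ge|x|/\sqrt d$. Let $A_u$ be the event that $\rho_0\le t$ and that such a ball exists for a given $u$. Put $\delta=2r\sqrt d$. For $\delta\le s\le t/\sqrt d$ this ball contains $su$, since
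\[
|x-su|^2\le|x|^2-\frac{2s|x|}{\sqrt d}+s^2
\le|x|^2-\frac{s|x|}{\sqrt d}\le(|x|-r)^2\le R^2.
\]
So $\omega\in A_u$ implies $\rho_0(\tau_{-su}\omega)>t$, and hence $\tau_{-su}\omega\notin A_u$. The events $\{\tau_{-k\delta u}\omega\in A_u\}$, for integers $0\le k\le t/(2dr)$, are therefore pairwise disjoint. By (H2), $\limsup_n\bar P_n(A_u)\le2dr/t$. It remains to sum over $u$.
\end{proof}

\subsection{The conditioned sequence}\label{sec.cond}

Pass to a subsequence along which $a_t=\lim_n\bar P_n(\rho_0\le t)$ exists for every positive integer $t$. These numbers increase to a limit $a$, which is positive by Lemma~\ref{lem.pos}. Choose integers $t_n\to\infty$ so slowly that the events $E_n=\{\rho_0\le t_n\}$ satisfy $\bar P_n(E_n)\to a$. After discarding finitely many terms, $\bar P_n(E_n)\ge a/2$.

\begin{propo}\label{prop.cond}
The sequence $\nu_n=\bar P_n(\,\cdot\mid E_n)$ is admissible.
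\end{propo}

\begin{proof}
Given a window $W$, for large $n$ no ball in $W$ has radius greater than $t_n$, so $\1_{E_n}$ depends only on $\omega_{W^c}$. Multiplication by such a function commutes with $\mu\mapsto\mu^W$, and (H1) follows. Property (H3) holds because $\nu_n\le(2/a)\bar P_n$.

For integer $t$, distinguishing the cases $\rho_0>t$ and $\rho_0\le t$ and using Lemma~\ref{lem.near} gives
\begin{equation}\label{eq.tight}
\limsup_n\bar P_n\big(E_n\cap\{\rho_r>t\}\big)\le a-a_t+\frac{4d^2r}t
\xrightarrow[t\to\infty]{}0,
\end{equation}
which proves (H4).

Finally, let $|v|\le r$. Then $\rho_0(\tau_v\omega)\le\rho_r(\omega)$, so $E_n\setminus\tau_v^{-1}E_n\subset E_n\cap\{\rho_r>t_n\}$, whose probability tends to $0$ by \eqref{eq.tight}. Also $\bar P_n(\tau_v^{-1}E_n)-\bar P_n(E_n)\to0$, by (H2) for $(\bar P_n)$. Thus $\bar P_n(E_n\triangle\tau_v^{-1}E_n)\to0$, and uniformly in $A$,
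\[
\bar P_n\big(E_n\cap\tau_v^{-1}A\big)
=\bar P_n\big(\tau_v^{-1}(E_n\cap A)\big)+o(1)
=\bar P_n(E_n\cap A)+o(1).
\]
Dividing by $\bar P_n(E_n)$ gives (H2) for $(\nu_n)$.
\end{proof}

Propositions~\ref{prop.cond} and~\ref{prop.dlr} provide a stationary CRCM$(z,Q,q)$ carried by $\Omega_0$. On the other hand, the set of balls containing the origin has $m$-measure $z|B_1|\int R^dQ(dR)=\infty$, so $\pi(\Omega_0)=0$. This proves Theorem~\ref{th.two}.

\end{document}
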